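# Inverting the arrows: a short proof of the Ozsváth–Szabó planar graph deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth and Szabó defined operations on the bordered knot algebra $\mathcal C(m,1)[t]$ by counting planar graphs, and proved that they form a weighted $A_\infty$ algebra. We give a short proof, directly over $\mathbb Z$. Once the arrows of the algebra are inverted, the same graph counts define a morphism to an associative algebra with central curvature. The morphism equation follows from one bijection, which cuts an edge. The $A_\infty$ relations then follow from associativity of the target.

## 1. Introduction

**Known proofs.** The theorem is due to Ozsváth and Szabó [OS, Theorems 5.1 and 6.1]. Their proof follows that of Lipshitz, Ozsváth and Thurston for the torus algebra [LOT]. It sorts the terms of the $A_\infty$ relation by whether each graph is centered, left-extended or right-extended, and by the position of the inner operation. Eleven lemmas, two of them with nine-case tables, pair off these terms. A separate argument checks the signs.

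The algebra $\mathcal C(m,1)$ belongs to a chain of arcs on a punctured sphere, and there are parallel constructions for general arc systems. The uncurved ones are due to Bocklandt [B] and to Haiden, Katzarkov and Kontsevich [HKK]. Curved versions are due to Haiden [H], to Haiden, Katzarkov and Simpson [HKS], and to Bocklandt and van de Kreeke [BK]; see also Khan [K]. The combinatorial proofs I know all expand the relation and match its terms in pairs. Mamaev [M] instead deduces the relations for his arc categories from the construction of a geometric Fukaya category.

**What is new.** We embed the algebra in an associative algebra $\hat A$ in which paths may have negative length. The graph counts define a single map $f$ from words to $\hat A$. In the notation of Section 4, it satisfies

$$\mu=\omega\varepsilon+[f*f]_{\ge0},\qquad fD=\Omega\varepsilon+f*f .$$

Here $\mu$ is the sum of all the operations, $D$ is its extension to words, and $\omega$ and $\Omega$ are central. The first formula combines the ordinary product and the three kinds of graph operation in one expression. The second implies the $A_\infty$ relations in one line.

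The only bijection needed is edge cutting on centered graphs. Extended graphs and composite patterns do not appear. Neither do the further cancellations that move a root, or that glue one edge and cut another. Weights and signs are carried along throughout. To my knowledge this use of $f$ is new.

**Credit.** Edge cutting is the first of the cancellation moves in [OS], and it also appears in [BK]. As a counting identity it is a form of Tutte's equation for planar maps [T]. The last step of the proof is the usual computation with twisting cochains [Br]. Adjoining reversed chords is familiar from Rabinowitz Fukaya categories [GGV]. No result from these papers is assumed.

## 2. The theorem

### The algebra

Fix $m\ge3$. Let $Q$ be the quiver with vertices $k^-,k^+$ for $1\le k\le m-1$, and arrows

$$U_1:1^-\to1^-,\qquad U_m:(m-1)^+\to(m-1)^+,$$
$$R_i:(i-1)^+\to i^-,\qquad L_i:i^-\to(i-1)^+\qquad(2\le i\le m-1).$$

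It is a disjoint union of $m$ oriented cycles, the $i$th formed by the arrows with subscript $i$. Paths are multiplied from left to right, and $e_h$ is the constant path at $h$.

A *chord* is a path of positive length. A *full turn* is a chord that goes exactly once around its cycle. For $1<i<m$ put $U_i=R_iL_i+L_iR_i$, so that every $U_i$ is the sum of the full turns on cycle $i$. The *shadow* $|a|\in\frac12\mathbb Z^m$ of a chord records its number of turns on each cycle, and $\|a\|$ is its total number of turns.

The algebra $\mathcal C=\mathcal C(m,1)$ is the subring of the path ring $\mathbb ZQ$ spanned by the chords and the idempotents
$$I_k=e_{k^-}+e_{k^+}.$$
This is the algebra of [OS, §2], with integer coefficients. There $k^-$ and $k^+$ are a single vertex, and products of arrows with different subscripts are declared to be zero.

### The graphs

Consider finite connected graphs in a disk that meet the boundary circle exactly in their leaves. One leaf is the *root*, and there is at least one internal vertex. An edge ending at a leaf is a *leg*. Graphs are taken up to orientation-preserving homeomorphism.

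Each edge is oriented and labelled by a number in $\{1,\dots,m-1\}$. Counterclockwise around each internal vertex we must see incoming edges $1,\dots,m-1$ and then outgoing edges $m-1,\dots,1$. Starting just before incoming edge $1$, the sectors are labelled counterclockwise by

$$U_1,R_2,\dots,R_{m-1},U_m,L_{m-1},\dots,L_2 .$$

Give the left side of an edge labelled $k$ the label $k^-$, and its right side the label $k^+$. Each sector then carries the arrow of $Q$ from the side before it to the side after it. So if we walk along the border of a face, keeping the graph on our left, we spell a path in $Q$. Such a walk follows the orientation of an edge on its $+$ side and opposes it on its $-$ side.

The graph is a *tiling graph* if every interior face spells a full turn. Equivalently, every interior face is a monogon $U_1$, a monogon $U_m$, or a bigon with sectors $R_i,L_i$. These are the centered graphs counted in [OS, §4]; Section 6 compares the wording.

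A tiling graph has three invariants:

- the number $d$ of internal vertices;
- the *weight* $w\in\mathbb Z_{\ge0}^m$, where $w_i$ counts the interior faces on cycle $i$;
- the *word* $(a_1,\dots,a_n)$ of chords spelled by the boundary faces, counterclockwise from the root.

The graph has $d+n$ vertices, $(m-1)d+n/2$ edges, and $\|w\|=\sum_iw_i$ interior faces. Euler's formula and a count of sectors give

$$(2m-4)d=n-2+2\|w\|,\qquad (d,\dots,d)=w+\sum_j|a_j|. \tag{1}$$

In particular $n$ is even. Eliminating $w$, and recalling that a chord lies on a single cycle, we get

$$4d=2-n+2\sum_j\|a_j\|,\qquad \|a_j\|\le d. \tag{2}$$

Thus $a_1,\dots,a_{n-1}$ already bound $d$. This makes all sums below finite.

### The operations

Let $S=\mathbb Z[t,q_1,\dots,q_m]$ and $A=\mathcal C\otimes S$. For chords $a_1,\dots,a_n$ put

$$c(a_1,\dots,a_n)=\sum t^dq^w\in S,$$

summed over the tiling graphs with this word. Extend $c$ to $A$ by $S$-multilinearity, with value $0$ if some input is an idempotent $I_k$.

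The function $c$ vanishes for odd $n$. It is invariant under cyclic rotation, because any leaf can serve as the root. Consecutive letters of a word meet along a leg, so

$$c(\dots,aI_k,a',\dots)=c(\dots,a,I_ka',\dots). \tag{3}$$

For chords $a_1,\dots,a_n$, let $I$ be the idempotent $I_k$ with $Ia_1=a_1$, and put

$$\nu(a_1,\dots,a_n)=c(a_1,\dots,a_n)\,I+\sum_{a_1=ab}c(b,a_2,\dots,a_n)\,a+\sum_{a_n=ba}c(a_1,\dots,a_{n-1},b)\,a. \tag{4}$$

The sums run over factorizations into two chords. These are the centered, left-extended and right-extended terms of [OS]. Extend $\nu$ multilinearly, with value $0$ on the empty word and on words containing an idempotent. Define

$$\mu_0=\omega:=\sum_iq_iU_i,\qquad \mu_2(a,a')=aa'+\nu(a,a'),\qquad \mu_n=\nu\quad(n\ne0,2).$$

The operation $\mu_n^w$ on $\mathcal C[t]$ is the coefficient of $q^w$ in $\mu_n$.

**Theorem** (Ozsváth–Szabó). *Put $\mathcal C$ in degree $0$ and $t$ in degree $2m-4$. The operations $\mu_n^w$ make $\mathcal C[t]$ a unital weighted $A_\infty$ algebra over $\mathbb Z$. That is:*

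(a) *They are bimodule maps on tensor powers over the ring of idempotents, they are strictly unital, $\mu_0^0=0$, and $\mu_n^w$ has degree $n-2+2\|w\|$.*

(b) *For all $n$ and $w$,*
$$\sum_{\substack{r+s+\ell=n\\u+v=w}}(-1)^{r+s\ell}\,\mu^u_{r+1+\ell}\circ\big(\mathrm{Id}^{\otimes r}\otimes\mu^v_s\otimes\mathrm{Id}^{\otimes\ell}\big)=0 .$$

This is [OS, Theorem 6.1]. Reducing modulo $2$ gives [OS, Theorem 5.1], whose weight-zero part is [OS, Theorem 5.2].

Part (a) is immediate. The bimodule property follows from (3) and cyclic invariance, the degree from (1), and the rest from the definitions. It remains to prove (b).

## 3. Cutting an edge

**Lemma 1.** *For chords $b_0,\dots,b_n$ with $n\ge2$,*

$$c(b_nb_0,b_1,\dots,b_{n-1})=c(b_0,\dots,b_n,\omega)+\sum_{j=0}^n\ \sum_{b_j=b'b''}c(b_0,\dots,b_{j-1},b')\,c(b'',b_{j+1},\dots,b_n),$$

*where $b'$ and $b''$ are chords.*

*Proof.* Take a graph counted on the left, and let $F$ be its first boundary face. The walk along $F$ passes from $b_n$ to $b_0$ on one side of an edge $e$. Both ends of $e$ are internal vertices, since $b_n$ and $b_0$ have positive length. Let $F'$ be the face on the other side of $e$.

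Push the middle of $e$ across $F$ to the boundary circle and cut it there, creating two adjacent leaves. This divides $F$ into parts spelling $b_n$ and $b_0$, and opens $F'$ to the boundary.

*Suppose $F'$ is interior*, on cycle $i$. The rest of its border still joins the ends of $e$, so the graph stays connected. We get a tiling graph with word $(b_0,\dots,b_n,u)$, where $u$ is a full turn on cycle $i$. The factor $q_i$ lost from $q^w$ is the coefficient of $u$ in $\omega$.

*Suppose $F'$ is a boundary face.* Then some arc through $F$ and $F'$ crosses the disk and meets the original graph just once, in $e$. So the cut produces two tiling graphs, which share out the internal vertices and interior faces. The other side of $e$ splits one $b_j$ as $b'b''$, and the two words are $(b_0,\dots,b_{j-1},b')$ and $(b'',b_{j+1},\dots,b_n)$.

Conversely, given a graph with word $(b_0,\dots,b_n,u)$ for a full turn $u$, join the leg where $u$ ends to the leg where it starts. Given a pair of graphs as above, place them side by side and join the leg where $b'$ ends to the leg where $b''$ starts. In both cases we join a side walked outward to a side with the same label walked inward. The two legs therefore have equal labels and consistent orientations.

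The result is a tiling graph in which the faces spelling $b_n$ and $b_0$ have merged. In particular, the right side is zero if $b_nb_0=0$. Joining and cutting are mutually inverse, with each root placed at the start of the displayed word. ∎

## 4. Inverting the arrows

Let $\hat A$ be the free $S$-module on the pairs $(h,j)$, where $h$ is a vertex of $Q$ and $j\in\mathbb Z$. Think of $(h,j)$ as the path that starts at $h$ and takes $j$ steps around its cycle, backwards if $j<0$. Two paths multiply by concatenation, adding their lengths, if the first ends where the second starts. Otherwise their product is zero.

This makes $\hat A$ an associative algebra containing $A$. Write $b^{-1}$ for the reverse of a path $b$.

Call an element *negative* if it is a combination of paths of negative length. Write $[x]_{\ge0}$ for $x$ with its negative terms discarded. Let $\tau(x)\in S$ be the sum of the coefficients of the constant paths in $x$. Then $\tau(xx')=\tau(x'x)$, and $\tau(bx)$ is the coefficient of $b^{-1}$ in $x$.

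Let $T=\bigoplus_{n\ge0}A^{\otimes_Sn}$, and write tensors as words. Linear maps $T\to\hat A$ have the associative product

$$(g*g')(a_1,\dots,a_n)=\sum_{i=0}^ng(a_1,\dots,a_i)\,g'(a_{i+1},\dots,a_n).$$

Its unit $\varepsilon$ sends the empty word to $1$ and all other words to $0$. Let $p$ send a one-letter word to its letter and all other words to $0$. The main definition is

$$y(a_1,\dots,a_n)=\sum_{\text{chords }b}c(a_1,\dots,a_n,b)\,b^{-1},\qquad f=p+y .$$

Both $y$ and $f$ vanish on words of even length. The values of $y$ are negative, and cyclic invariance of $c$ gives

$$\tau\big(a_0\,y(a_1,\dots,a_n)\big)=c(a_0,a_1,\dots,a_n)\qquad(a_0,\dots,a_n\in A). \tag{5}$$

**Lemma 2.** *We have $\nu=[p*y+y*p]_{\ge0}$. Hence $\mu=\sum_n\mu_n$ equals $\omega\varepsilon+[f*f]_{\ge0}$.*

*Proof.* Both sides of the first identity vanish on the empty word and on words containing an idempotent. For chords, consider
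$$a_1\,y(a_2,\dots,a_n)+y(a_1,\dots,a_{n-1})\,a_n.$$
The product $a_1b^{-1}$ is a chord $a$ exactly when $a_1=ab$. Likewise $b^{-1}a_n$ is a chord $a$ exactly when $a_n=ba$. These terms give the two sums in (4).

The terms of length zero add up to $c(a_1,\dots,a_n)(e_h+e_{h'})$, where $a_1$ starts at $h$ and $a_n$ ends at $h'$. If the coefficient is nonzero, then $h$ and $h'$ label the two sides of the root leg, so $e_h+e_{h'}=I$.

The second statement follows because $p*p$ is the ordinary product and $y*y$ is negative. ∎

**Lemma 3.** *The element $\Omega=f(\omega)$ is central in $\hat A$.*

*Proof.* Consider a graph with word $(u,b)$, where $u$ is a full turn. By (2), $2d=1+\|b\|\le1+d$, so $d=1$. Every edge other than the two legs is then a loop. A loop uses both edge-ends with a given label, so the legs share a label $k$.

The legs divide the disk into two halves. The loops labelled below $k$ must be nested in the left half, and those labelled above $k$ in the right half. So for each $k$ there is exactly one such graph, apart from the choice of root. Its boundary faces spell the full turns starting at $k^-$ and $k^+$, and it has one interior face on each remaining cycle. Therefore

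$$\Omega=\sum_{i=1}^m\Big(q_iU_i+t\prod_{l\ne i}q_l\cdot U_i^{-1}\Big),$$

where $U_i^{-1}$ is the sum of the reversed full turns on cycle $i$. Multiplication by $U_i^{\pm1}$, on either side, adds $\pm1$ turns to a path on cycle $i$ and kills all other paths. So $\Omega$ is central. ∎

## 5. The $A_\infty$ relations

Define $D:T\to T$ by

$$D(a_1,\dots,a_n)=\sum_{\substack{r,s\ge0\\r+s\le n}}(-1)^r\big(a_1,\dots,a_r,\ \mu_s(a_{r+1},\dots,a_{r+s}),\ a_{r+s+1},\dots,a_n\big).$$

Then $pD=\mu$ and $\varepsilon D=0$. Since $\mu_s=0$ for odd $s$, the sign in part (b) of the theorem is $(-1)^r$. There are no Koszul signs, because all elements have even degree. So (b), for all $n$ and $w$ together, is the equation $\mu D=0$.

**Proposition 4.** $fD=\Omega\varepsilon+f*f$.

*Proof.* On the empty word this is the definition of $\Omega$. On words of odd length both sides vanish. So let $\mathbf a=(a_1,\dots,a_n)$ with $n\ge2$ even, where each letter is a chord or an idempotent $I_k$.

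By Lemma 2, both sides have nonnegative part $\mu(\mathbf a)$. To compare their negative parts, we must show that

$$\tau\big(a_0\,fD(\mathbf a)\big)-\tau\big(a_0\,(f*f)(\mathbf a)\big)=0\qquad\text{for every chord }a_0. \tag{6}$$

Arrange $a_0,\dots,a_n$ in a circle, and call the space after $a_i$ *gap $i$*. For $0\le i,j\le n$, reading indices cyclically, put

$$\begin{aligned}
M_i&=c(a_ia_{i+1},a_{i+2},\dots,a_{i-1}),\\
W_i&=c(a_{i+1},\dots,a_n,a_0,\dots,a_i,\omega),\\
Y_{ij}&=\tau\big(y(a_{i+1},\dots,a_{j-1})\;a_j\;y(a_{j+1},\dots,a_i)\big).
\end{aligned}$$

Thus $M_i$ multiplies across gap $i$, and $W_i$ inserts $\omega$ there. In $Y_{ij}$ we open the circle at gap $i$ and apply $y$ to the blocks before and after $a_j$. It vanishes unless both blocks have odd length. In particular it vanishes for $j=i$ and $j=i+1$.

By (5), the first term of (6) is $c(a_0,D\mathbf a)$. The ordinary products in $D\mathbf a$ contribute $-\sum_{i=1}^{n-1}(-1)^iM_i$, and the insertions of $\omega$ contribute $\sum_{i=0}^n(-1)^iW_i$.

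Now consider the term containing $\nu(a_k,\dots,a_l)$, where $1\le k<l\le n$. Put $z=y(a_{l+1},\dots,a_n,a_0,\dots,a_{k-1})$. By (5) and Lemma 2, this term is $(-1)^{k-1}$ times

$$\begin{aligned}
\tau\big(\nu(a_k,\dots,a_l)\,z\big)&=\tau\big(z\,a_k\,y(a_{k+1},\dots,a_l)\big)+\tau\big(y(a_k,\dots,a_{l-1})\,a_l\,z\big)\\
&=Y_{lk}+Y_{k-1,l}.
\end{aligned}$$

We may drop the truncation $[\ \cdot\ ]_{\ge0}$ here because $\tau$ vanishes on a product of two negative elements. Both summands are zero unless $l-k$ is odd, so each $Y_{ij}$ arises with sign $(-1)^i$. As $k$ and $l$ vary, each pair $(i,j)$ with $j\notin\{0,i,i+1\}$ arises exactly once. Hence

$$\tau\big(a_0\,fD(\mathbf a)\big)=-\sum_{i=1}^{n-1}(-1)^iM_i+\sum_{i=0}^n(-1)^i\Big(W_i+\sum_{j=1}^nY_{ij}\Big).$$

In the second term of (6), $p*p$ contributes nothing. The contributions of $p*y$, $y*p$ and $y*y$ give

$$\tau\big(a_0\,(f*f)(\mathbf a)\big)=M_0+M_n+\sum_{i\text{ odd}}Y_{i0}.$$

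Since $n$ is even and $Y_{i0}=0$ for even $i$, the left side of (6) is

$$\sum_{i=0}^n(-1)^i\Big(-M_i+W_i+\sum_{j=0}^nY_{ij}\Big). \tag{7}$$

Suppose all the letters are chords. For chords $b',b''$, the number $\tau\big((b')^{-1}a_j(b'')^{-1}\big)$ is $1$ if $a_j=b'b''$ and $0$ otherwise. So

$$Y_{ij}=\sum_{a_j=b'b''}c(a_{i+1},\dots,a_{j-1},b')\,c(b'',a_{j+1},\dots,a_i).$$

Each bracket in (7) now vanishes by Lemma 1, applied to $(a_{i+1},\dots,a_n,a_0,\dots,a_i)$.

Suppose instead that $a_k$ is an idempotent for some $k\ge1$. Then all $W_i$ and $Y_{ij}$ vanish, as do all $M_i$ except possibly $M_{k-1}$ and $M_k$. These two are equal by (3), and they have opposite signs in (7). ∎

**Proof of part (b).** We have
$$(f*f)D=(fD)*f-f*(fD).$$
Indeed, the letter created by $D$ goes into either the first factor or the second. In the second case the sign $(-1)^r$ also counts the letters in the first factor, and $f$ vanishes unless their number is odd.

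Apply Proposition 4 twice, then associativity of $*$, then Lemma 3:

$$fD^2=(f*f)D=(\Omega\varepsilon+f*f)*f-f*(\Omega\varepsilon+f*f)=\Omega f-f\Omega=0 .$$

Since $y$ takes negative values, the nonnegative part of $fD^2$ is $pD^2=\mu D$. Therefore $\mu D=0$. ∎

## 6. Comparison with the original wording

This section is not used in the proof. In [OS, §4] the interior faces of a centered tiling graph are listed as monogons $U_1$ or $U_m$ and bigons $R_iL_i$. The weight is defined in terms of this list, so we have made the list part of the definition.

Definition 4.2 of [OS] also asks that directed cycles have length one. This refers to simple cycles, since the example of weight $\mathrm e_3+2\mathrm e_4$ given there has two loops at one vertex. The condition holds automatically for our graphs, as follows.

Let a simple directed cycle of length $\ell$ bound a closed disk $\Delta$ with $d'$ vertices in its interior, $E$ edges and $F$ faces. At each of its vertices the cycle separates the sector $U_1$ from the sector $U_m$. So $\Delta$ contains $\ell+2d'$ monogons, and its other faces are bigons. Counting sides of edges gives $2E-\ell=2F-(\ell+2d')$, that is, $F-E=d'$. Euler's formula then gives
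$$1=(\ell+d')-E+F=\ell+2d',$$
so $\ell=1$. Thus the operations of Section 2 are exactly those of [OS].

## References

[B] R. Bocklandt, *Noncommutative mirror symmetry for punctured surfaces*, arXiv:1111.3392.

[BK] R. Bocklandt and J. van de Kreeke, *Deformations of gentle $A_\infty$-algebras*, arXiv:2304.10223.

[Br] E. H. Brown, Jr., *Twisted tensor products, I*, Ann. of Math. 69 (1959), 223–246.

[GGV] S. Ganatra, Y. Gao and S. Venkatesh, *Rabinowitz Fukaya categories and the categorical formal punctured neighborhood of infinity*, arXiv:2212.14863.

[H] F. Haiden, *3-d Calabi–Yau categories for Teichmüller theory*, arXiv:2104.06018.

[HKK] F. Haiden, L. Katzarkov and M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017), 247–318.

[HKS] F. Haiden, L. Katzarkov and C. Simpson, *Spectral networks and stability conditions for Fukaya categories with coefficients*, arXiv:2112.13623.

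[K] I. Khan, *Koszul dual $\mathcal A_\infty$-algebras from star-shaped diagrams, part 1*, arXiv:2408.01564.

[LOT] R. Lipshitz, P. Ozsváth and D. Thurston, *A bordered $HF^-$ algebra for the torus*, arXiv:2108.12488.

[M] D. Mamaev, *Fukaya categories of surfaces with DG coefficients*, arXiv:2610.36119.

[OS] P. Ozsváth and Z. Szabó, *Planar graphs deformations of bordered knot algebras*, arXiv:2311.07503.

[T] W. T. Tutte, *On the enumeration of planar maps*, Bull. Amer. Math. Soc. 74 (1968), 64–74.
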